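\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}^\Phi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\II}{I_{\Lambda,\alpha,\Upsilon}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Singular sets via translations]{Singular sets in quasilinear Alt-Caffarelli problems via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

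\begin{document}

\begin{abstract}
De Rosa, Neumayer and Yu proved that, for a uniformly convex and mildly regular integrand $\Phi$, the free boundary of a nonnegative minimizer of $\int_\Omega\Phi(\na u)+\chi_{\{u>0\}}$ is regular outside a set of codimension at least $2+\eta$, with $\eta>0$ universal. We give a short proof of their theorem. Comparing a minimizer with its translates yields a packing estimate in codimension two that needs no information on the free boundary, and the theorem follows by counting balls. The proof uses no stability inequality, no Hessian estimate and no continuity argument in the integrand. Its only substantial outside input is the De Giorgi-Nash-Moser theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, with $n\ge2$. The \emph{quasilinear Alt-Caffarelli energy} associated with a convex integrand $\Phi$ is
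\[
\E(u):=\int_\Omega\Phi(\na u)+\chi_{\{u>0\}}.
\]
By a \emph{minimizer} in $\Omega$ we mean a nonnegative $u\in H^1(\Omega)$ such that $\E(u)\le\E(v)$ whenever $v-u\in H^1_0(\Omega)$. Minimizers are continuous, and the object of interest is the \emph{free boundary} $\Gamma(u):=\partial\{u>0\}\cap\Omega$. A point of $\Gamma(u)$ belongs to the \emph{regular part} $\Reg(u)$ if, near that point and after a rotation, $\{u>0\}$ is the epigraph of a $C^{1,\alpha}$ function. The remaining points form the \emph{singular part} $\Sing(u)$.

The theory for $\Phi(p)=|p|^2$ goes back to Alt and Caffarelli \cite{AC}. In that case Weiss's monotonicity formula \cite{W} reduces the study of $\Sing(u)$ to that of cones, and the sharp bound on its dimension is $n-7$ \cite{CJK,JS,DJ,O}. Quasilinear energies were studied in \cite{ACF,PV}, among other works. For a general $\Phi$ no reduction to cones is known, and the first dimension bound below $n-1$ is a recent theorem of De Rosa, Neumayer and Yu \cite{DNY}.

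To state it, fix $\Lambda\ge1$, $\Upsilon>0$ and $\alpha\in(0,1)$. We write $\Phi\in\II$ if
\begin{enumerate}
\item $\Phi\ge0$ and $\Phi(0)=0$;
\item $\Phi\in C^{1,1}(\R^n)$ and $\Lambda^{-1}\mathrm{Id}\le D^2\Phi\le\Lambda\,\mathrm{Id}$ almost everywhere;
\item $\Phi\in C^{2,\alpha}(\cA)$ and $[D^2\Phi]_{C^\alpha(\cA)}\le\Upsilon$, where $\cA:=\{\Lambda^{-1/2}<|p|<2\Lambda^{1/2}\}$.
\end{enumerate}
Constants that depend only on $n,\Lambda,\alpha,\Upsilon$ are called \emph{universal}.

\begin{remark}
In \cite{DNY}, condition (3) is imposed on an annulus with inner radius less than $\frac1{32}\sqrt{2/\Lambda}$ and outer radius at least $4\sqrt{2\Lambda}$; see Lemma 4.5 and Definition 4.6 there. That annulus contains $\cA$, so the class above contains the class of \cite{DNY}.
\end{remark}

The purpose of this article is to give a short and self-contained proof of \cite[Theorem 1.3]{DNY}:

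\begin{theorem}\label{thm:main}
Let $\Phi\in\II$ and let $u$ be a minimizer of $\E$ in $\Omega$. For $n=2$ the set $\Sing(u)$ is empty. For $n\ge3$,
\[
\Hm^{n-2-\eta}(\Sing(u))=0
\]
with a universal $\eta\in(0,n-2)$.
\end{theorem}

The proof in \cite{DNY} derives an $L^2$ bound for $D^2u$ from the stability inequality, but only when $\Hm^{n-2}(\Sing(u))=0$ is already known. The circle is broken by an open-and-closed argument in the space of integrands, modeled on \cite{SSA,DM}. That argument starts from the classical theory and requires a regularity theory for penalized energies. The gain $\eta$ then comes from higher integrability of $D^2u$, which rests on Schauder estimates up to the free boundary.

We replace all of these steps by one inequality. For a ball $B$, let $\lambda B$ be the concentric ball with $\lambda$ times the radius. If $B\Subset\{u>0\}$ and $|e|=1$, set
\begin{equation}\label{eq:m}
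m_e(u,B):=\min\Big\{\sup_B\,(\partial_eu)_+,\ \sup_B\,(\partial_eu)_-\Big\}.
\end{equation}
This number is positive exactly when $\partial_eu$ changes sign in $B$.

\begin{theorem}[Packing estimate]\label{thm:packing}
Let $\Phi$ satisfy \textup{(1)} and \textup{(2)}, and let $u$ be a minimizer of $\E$ in $B_2$. Let $B^1,\dots,B^N$ be balls, of radii $r_1,\dots,r_N$, whose doubles $2B^i$ are pairwise disjoint and compactly contained in $B_1\cap\{u>0\}$. Then, for every unit vector $e$,
\begin{equation}\label{eq:packing}
\sum_{i=1}^N r_i^{n-2}\,m_e(u,B^i)^2\le C(n,\Lambda)\int_{B_2}(\partial_eu)^2 .
\end{equation}
\end{theorem}

The idea is as follows. The maximum of $u$ and a localized translate of $u$ by $te$ has energy at most $\E(u)+Ct^2$. Where $\partial_eu$ changes sign the two graphs cross, so the maximum has a crease. By the Harnack inequality, smoothing the crease in $2B^i$ saves energy of order $t^2r_i^{n-2}m_e(u,B^i)^2$, and by minimality the total saving is at most $Ct^2$. All the smoothing takes place in the positive phase, so the regularity of $\Gamma(u)$ plays no role.

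A compactness argument then shows that near a singular point, at every scale, there is a ball on which $m_e$ is bounded below on average over $e$ (Lemma \ref{lem:ball}). Thus \eqref{eq:packing} bounds the sum, over all scales, of the $(n-2)$-dimensional size of $\Sing(u)$ at that scale. One of the first few terms of this sum must be small, and iterating this fact produces $\eta$.

The comparison with the maximum of $u$ and a translate is due to Savin and Valdinoci \cite{SV}, and theirs is the closest earlier argument. They prove the $Ct^2$ bound, and for $C^2$ solutions they obtain a saving $ct^2$ near a nondegenerate zero of $\partial_eu$, with $c$ depending on $u$. They deduce one-dimensional symmetry of global minimizers in low dimensions, including for the planar two-phase problem. Cinti, Serra and Valdinoci \cite{CSV} made the method quantitative for nonlocal perimeters. What is added here is a scale-invariant lower bound for the saving, summed over balls of all sizes. The final iteration is in the spirit of an argument of Almgren recorded in \cite[Lemma 5.1]{Wh}. We do not recover the Hessian estimates of \cite{DNY}, and we do not treat its companion result for the $p$-Laplacian.

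Section \ref{sec:prelim} recalls the classical facts that we use, and Section \ref{sec:reg} contains the basic properties of minimizers. Theorem \ref{thm:packing} is proved in Section \ref{sec:packing} and Theorem \ref{thm:main} in Section \ref{sec:main}. Appendix \ref{app} gives a complete proof of the $\e$-regularity theorem. No result of \cite{DNY} is used.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive universal constants that may change from line to line. Condition (3) is not used in Subsections \ref{ss:pde}, \ref{ss:lip}, \ref{ss:comp} or in Section \ref{sec:packing}, where the constants depend only on $n$ and $\Lambda$. Minimality is preserved by restriction to subdomains and by the rescaling $u\mapsto u(x_0+r\,\cdot)/r$, which also preserves the quantity \eqref{eq:m}.

\subsection{The integrands}
We write
\[
\cL w:=\Div(D\Phi(\na w)),\qquad \cG(p):=D\Phi(p)\cdot p-\Phi(p).
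\]
Condition (2) gives
\begin{equation}\label{eq:taylor}
\frac1{2\Lambda}|q-p|^2\le\Phi(q)-\Phi(p)-D\Phi(p)\cdot(q-p)\le\frac\Lambda2|q-p|^2 .
\end{equation}
Taking $q=0$ yields $|p|^2/(2\Lambda)\le\cG(p)\le\Lambda|p|^2/2$. Hence $\{\cG=1\}$ lies in the compact subset $\{\sqrt{2/\Lambda}\le|p|\le\sqrt{2\Lambda}\}$ of $\cA$. In $\cA$ we have $D\cG(p)=D^2\Phi(p)p$.

By Arzel\`a-Ascoli, every sequence $\Phi_k\in\II$ has a subsequence converging to some $\Phi\in\II$ in $C^1_{\rm loc}(\R^n)$ and in $C^2_{\rm loc}(\cA)$. We denote this convergence by $\Phi_k\to\Phi$, and we write $\cL_k,\cG_k$ for the objects associated with $\Phi_k$.

\subsection{Elliptic estimates}\label{ss:pde}
For $w_1,w_2\in H^1$ and $\phi\in C^2$ there are measurable symmetric matrix fields $a,\tilde a$, with eigenvalues in $[\Lambda^{-1},\Lambda]$, such that
\begin{equation}\label{eq:linear}
D\Phi(\na w_1)-D\Phi(\na w_2)=a\,\na(w_1-w_2),\qquad \cL\phi=\tr(\tilde a\,D^2\phi).
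\end{equation}
This is calculus when $\Phi$ is smooth. In general, mollify $\Phi$ and take weak-$*$ limits of the matrices. The first identity and the linear maximum principle give the comparison principle for weak subsolutions and supersolutions of $\cL w=0$. The same identity puts the De Giorgi-Nash-Moser theorem in the following form.

\begin{lemma}\label{lem:DGNM}
Let $w_1,w_2\in H^1(B_1)$ satisfy $\cL w_1=\cL w_2=0$, and let $w=w_1-w_2$. Then, for some $\beta=\beta(n,\Lambda)>0$:
\begin{enumerate}
\item[(i)] $\|w\|_{C^\beta(B_{1/2})}\le C\|w\|_{L^2(B_1)}$;
\item[(ii)] if $w\ge0$, then $\sup_{B_{1/2}}w\le C\inf_{B_{1/2}}w$ \textup{(}Harnack inequality\textup{)};
\item[(iii)] $\|w_1\|_{C^{1,\beta}(B_{1/2})}\le C\|w_1\|_{L^2(B_1)}$.
\end{enumerate}
\end{lemma}

Parts (i) and (ii) are \cite[Theorem 8.24 and Corollary 8.21]{GT} for the equation $\Div(a\na w)=0$. Note that $w_2$ may be any affine function, in particular zero. Part (iii) follows from the Caccioppoli inequality for $w_1$ and from (i) applied to its difference quotients.

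The \emph{replacement} of $v\in H^1(B)$ in a ball $B$ is the minimizer $h$ of $\int_B\Phi(\na h)$ in $v+H^1_0(B)$. It solves $\cL h=0$, so \eqref{eq:taylor} gives
\begin{equation}\label{eq:replace}
\frac1{2\Lambda}\int_B|\na(v-h)|^2\le\int_B\Phi(\na v)-\Phi(\na h).
\end{equation}

Finally, let $b(x):=e^{-K|x|^2}$ with $K:=2n\Lambda^2$. Since $D^2b=2Kb\,(2Kx\otimes x-\mathrm{Id})$, the second identity in \eqref{eq:linear} gives
\begin{equation}\label{eq:barrier}
\cL(-\lambda b)\le0\le\cL(\lambda b)\qquad\text{in }\{|x|>1/2\},\text{ for all }\lambda\ge0 .
\end{equation}

\section{Basic regularity of minimizers}\label{sec:reg}

Throughout this section, $u$ is a minimizer of $\E$ in $\Omega$. The statements are of a classical type, compare \cite{AC,PV,D}. We prove them because $\Phi$ is only $C^{1,1}$ outside $\cA$.

\subsection{The Lipschitz bound}\label{ss:lip}
We follow Alt and Caffarelli \cite{AC}, with Hardy's inequality in place of their integration along rays.

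\begin{lemma}\label{lem:lip}
The function $u$ is continuous, and $\cL u=0$ in $\{u>0\}$. If $u(x_0)=0$ and $B_{6r}(x_0)\subset\Omega$, then $|\na u|\le L$ almost everywhere in $B_r(x_0)$, where $L=L(n,\Lambda)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Growth near zeros.} Let $B\Subset\Omega$ be a ball of radius $\rho$, and let $h\ge0$ be the replacement of $u$ in $B$. Minimality and \eqref{eq:replace} give
\begin{equation}\label{eq:close}
\int_B|\na(u-h)|^2\le2\Lambda\,|B\cap\{u=0\}| .
\end{equation}
We claim that
\begin{equation}\label{eq:growth}
|B\cap\{u=0\}|>0\quad\Longrightarrow\quad u\le C\rho\ \text{ a.e. in }\tfrac12B .
\end{equation}
Rescale so that $B=B_1$, and let $\mu=\inf_{B_{1/2}}h$. By \eqref{eq:barrier} and comparison in $B_1\setminus\overline B_{1/2}$, we have $h\ge\mu(b-e^{-K})\ge c\mu(1-|x|)$ in $B_1$. Therefore Hardy's inequality and \eqref{eq:close} give
\[
c^2\mu^2\,|B_1\cap\{u=0\}|\le\int_{B_1}\frac{(h-u)^2}{(1-|x|)^2}\le C\int_{B_1}|\na(h-u)|^2\le C\,|B_1\cap\{u=0\}| .
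\]
So $\mu\le C$, and $h\le C$ in $B_{1/2}$ by the Harnack inequality. Downward perturbations do not enlarge $\{u>0\}$, so minimality gives $\cL u\ge0$. Hence $u\le h$, which proves \eqref{eq:growth}.

\emph{Step 2: Conclusion.} Let $Z$ be the relatively closed set of points of $\Omega$ all of whose neighborhoods meet $\{u=0\}$ in positive measure. In $\Omega\setminus Z$ we have $\cL u=0$ by \eqref{eq:close}, so $u$ is $C^1$ there, and it is positive by the Harnack inequality. By \eqref{eq:growth}, $u$ vanishes at each of its Lebesgue points in $Z$, and setting $u=0$ on $Z$ gives a continuous representative with $Z=\{u=0\}$.

Let $x\in B_r(x_0)\setminus Z$, let $z\in Z$ be a closest point to $x$, and put $d=|x-z|<r$. Applying \eqref{eq:growth} to $B_{4d}(z)\Subset\Omega$ gives $u\le Cd$ in $B_d(x)$. Thus $|\na u(x)|\le L$ by Lemma \ref{lem:DGNM}(iii). Finally, $\na u=0$ almost everywhere on $Z$.
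\end{proof}

\subsection{Comparison and nondegeneracy}\label{ss:comp}
The next lemma compares $u$ with smooth barriers directly through the energy; see \cite{DS} for related arguments.

\begin{lemma}\label{lem:comp}
Let $U\Subset\Omega$ be an open ellipsoid and $\phi\in C^2(\overline U)$. If $v\in u+H^1_0(U)$ satisfies $v=\phi_+$ on $\{v\ne u\}$, then
\begin{equation}\label{eq:calib}
\int_U(v-u)\,\cL\phi+\int_U\big(\chi_{\{v>0\}}-\chi_{\{u>0\}}\big)\big(\cG(\na\phi)-1\big)\le0 .
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] if $\phi\le u$ on $\partial U$, $\cL\phi>0$ in $U$, and $\cG(\na\phi)\ge1$ on $U\cap\{u=0<\phi\}$, then $\phi\le u$ in $U$;
\item[(b)] if $u\le\phi_+$ on $\partial U$, $\cL\phi<0$ in $U$, and $\cG(\na\phi)\le1$ on $U\cap\{\phi\le0<u\}$, then $u\le\phi_+$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, every nonnegative $w\in H^1(U)$ satisfies
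\[
\Phi(\na w)+\chi_{\{w>0\}}\ge D\Phi(\na\phi)\cdot\na w+\big(1-\cG(\na\phi)\big)\chi_{\{w>0\}}\qquad\text{a.e.}
\]
Both sides vanish a.e. on $\{w=0\}$, and equality holds a.e. on $\{w=\phi_+\}$. On $\{v\ne u\}$, subtract the equality for $v$ from the inequality for $u$ and integrate. The left side becomes $\E(u)-\E(v)\le0$, and an integration by parts on the right side gives \eqref{eq:calib}.

For (a) take $v=\max\{u,\phi\}$, and for (b) take $v=\min\{u,\phi_+\}$. In each case both integrands in \eqref{eq:calib} are nonnegative, and the first is positive on $\{v\ne u\}$. Hence $v=u$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
There is $c_0=c_0(n,\Lambda)>0$ such that, if $B_r(x_0)\Subset\Omega$ and $u\le c_0r$ in $B_r(x_0)$, then $u=0$ in $B_{r/2}(x_0)$.
\end{lemma}

\begin{proof}
Rescale so that the ball is $B_1$. Let $\phi=\lambda(e^{-K/4}-b)$, where $\lambda=Cc_0$ is chosen so that $\phi=c_0$ on $\partial B_1$. Apply \eqref{eq:calib} with $v=\min\{u,\phi_+\}$. Outside $\overline B_{1/2}$, the first integrand is nonnegative by \eqref{eq:barrier} and the second vanishes. In $B_{1/2}$ we have $v=0$. Thus
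\[
0\ge\int_{B_{1/2}\cap\{u>0\}}\big(1-\cG(\na\phi)-u\,\cL\phi\big)\ge(1-Cc_0^2)\,|B_{1/2}\cap\{u>0\}|,
\]
and it suffices to take $c_0$ small.
\end{proof}

\subsection{Epsilon regularity}
We say that $u$ is \emph{$\e$-flat in $B_r(z)\subset\Omega$ with slope $p$} if $z\in\Gamma(u)$, $\cG(p)=1$, and
\begin{equation}\label{eq:flat}
(p\cdot(x-z)-\e r)_+\le u(x)\le(p\cdot(x-z)+\e r)_+\qquad\text{for }x\in B_r(z).
\end{equation}

\begin{theorem}\label{thm:eps}
There is a universal $\bar\e>0$ such that, if $\Phi\in\II$ and $u$ is $\bar\e$-flat in $B_r(z)$, then $z\in\Reg(u)$.
\end{theorem}

The proof, given in Appendix \ref{app}, rests on Lemma \ref{lem:comp}.

\section{The packing estimate}\label{sec:packing}

We first compute the cost of a localized translation, as in \cite{SV}. Let $\varphi\in C^\infty_c(\Omega)$ and $|e|=1$. For $|t|\,\|\na\varphi\|_\infty\le1/2$, the map $F_t(x)=x+t\varphi(x)e$ is a diffeomorphism of $\Omega$ that equals the identity outside the support of $\varphi$. Set $u_t:=u\circ F_t^{-1}$.

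\begin{lemma}\label{lem:inner}
If $u$ is a minimizer in $\Omega$, then
\begin{equation}\label{eq:stationary}
\int_\Omega\big(\Phi(\na u)+\chi_{\{u>0\}}\big)\partial_e\varphi-\partial_eu\,D\Phi(\na u)\cdot\na\varphi=0
\end{equation}
and
\begin{equation}\label{eq:cost}
\E(u_t)\le\E(u)+\Lambda t^2\int_\Omega(\partial_eu)^2|\na\varphi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Jacobian of $F_t$ is $J=1+t\,\partial_e\varphi\ge1/2$, and $(\na u_t)\circ F_t=\na u-tJ^{-1}\partial_eu\,\na\varphi$. Let $T$ denote the integral in \eqref{eq:stationary}. Changing variables and using \eqref{eq:taylor}, we find
\[
\E(u_t)=\int_\Omega\Big(\Phi\big(\na u-tJ^{-1}\partial_eu\,\na\varphi\big)+\chi_{\{u>0\}}\Big)J
\le\E(u)+tT+\Lambda t^2\int_\Omega(\partial_eu)^2|\na\varphi|^2 .
\]
Since $\E(u_t)\ge\E(u)$ for small $t$ of either sign, $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packing}]
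Fix $\varphi\in C^\infty_c(B_2)$ with $\varphi=1$ in $B_{3/2}$ and $|\na\varphi|\le4$. For small $t>0$ we have $u_t(x)=u(x-te)$ in $B_1$, so both $u$ and $u_t$ solve $\cL w=0$ in each $2B^i$. Let $v=\max\{u,u_t\}$, and let $h_i$ be the replacement of $v$ in $2B^i$.

\emph{Step 1: The total saving is $O(t^2)$.} We have
\[
\E(v)+\E(\min\{u,u_t\})=\E(u)+\E(u_t).
\]
Since $\E(\min\{u,u_t\})\ge\E(u)$, it follows that $\E(v)\le\E(u_t)$. Now let $\tilde v$ equal $h_i$ in each $2B^i$, and $v$ elsewhere. As $v>0$ in $2B^i$, this change does not enlarge the positivity set. By minimality and \eqref{eq:replace},
\[
\E(u)\le\E(\tilde v)\le\E(u_t)-\frac1{2\Lambda}\sum_i\int_{2B^i}|\na(h_i-v)|^2 .
\]
With \eqref{eq:cost} and the Poincar\'e inequality in $H^1_0(2B^i)$, this gives
\begin{equation}\label{eq:total}
\sum_i r_i^{-2}\int_{B^i}(h_i-v)^2\le Ct^2\int_{B_2}(\partial_eu)^2 .
\end{equation}

\emph{Step 2: The saving in each ball.} By the comparison principle, $h_i\ge u$ and $h_i\ge u_t$ in $2B^i$. So the Harnack inequality applies to both $h_i-u$ and $h_i-u_t$:
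\[
\inf_{B^i}(h_i-u)\ge c\sup_{B^i}(h_i-u)\ge c\sup_{B^i}(u_t-u)_+,
\qquad
\inf_{B^i}(h_i-u_t)\ge c\sup_{B^i}(u-u_t)_+ .
\]
Since $h_i-v=\min\{h_i-u,\,h_i-u_t\}$, we obtain
\[
\frac{h_i-v}{t}\ge c\min\Big\{\sup_{B^i}\Big(\frac{u-u_t}{t}\Big)_+,\ \sup_{B^i}\Big(\frac{u-u_t}{t}\Big)_-\Big\}\qquad\text{in }B^i .
\]
As $u$ is $C^1$ in $\{u>0\}$, the right side tends to $c\,m_e(u,B^i)$ when $t\to0$. Dividing \eqref{eq:total} by $t^2$ and letting $t\to0$ gives \eqref{eq:packing}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{A preparatory lemma}
For a ball $B\Subset\{u>0\}$, let $\omega(u,B)$ be the average of $m_e(u,B)^2$ over $e\in\mathbb S^{n-1}$. The next lemma shows that this quantity detects singular points. It takes the place of \cite[Lemma 6.1]{DNY} and, like that lemma, is proved by passing to a piecewise affine limit.

\begin{lemma}\label{lem:ball}
There is a universal $\delta\in(0,1/4]$ with the following property. If $\Phi\in\II$, $u$ is a minimizer in $B_s(z)$, and $z\in\Sing(u)$, then there is a ball $B$ of radius at least $\delta s$ such that
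\[
3B\subset B_s(z)\cap\{u>0\}\qquad\text{and}\qquad\omega(u,B)\ge\delta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Compactness.} Suppose that the statement fails with $\delta=k^{-2}$ for every $k\ge2$. After rescaling, we obtain $\Phi_k\in\II$ and minimizers $u_k$ of $\mathcal E^{\Phi_k}$ in $B_k$, with $0\in\Sing(u_k)$, such that
\begin{equation}\label{eq:contra}
\omega(u_k,B)<k^{-2}\quad\text{whenever }3B\subset B_k\cap\{u_k>0\}\text{ and $B$ has radius at least }1/k .
\end{equation}
By Lemma \ref{lem:lip}, along a subsequence $\Phi_k\to\Phi$ and $u_k\to u$ locally uniformly in $\R^n$. By Lemma \ref{lem:DGNM}(iii), the convergence holds in $C^1_{\rm loc}(\{u>0\})$, and $\cL u=0$ in $\{u>0\}$. Lemma \ref{lem:nondeg} shows that $0\in\partial\{u>0\}$, and that
\begin{equation}\label{eq:vanish}
u_k=0\ \text{ on any given compact subset of the interior of }\{u=0\},\text{ for $k$ large.}
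\end{equation}

\emph{Step 2: The limit is locally affine where it is positive.} If $3B\Subset\{u>0\}$, then $\omega(u,B)=0$ by \eqref{eq:contra}. Since $m_e$ is continuous in $e$, no directional derivative of $u$ changes sign in $B$. Two nonzero vectors with different directions are strictly separated by a hyperplane through the origin. Hence all values of $\na u$ in $B$ are multiples of one unit vector $\nu$, and $u=f(x\cdot\nu)$ in $B$. The equation now says that $D\Phi(f'\nu)\cdot\nu$ is constant. By strict convexity, $f'$ is constant.

\emph{Step 3: The limit has the form $(p\cdot x)_+$ near the origin.} On each component $V$ of $\{u>0\}$, the function $u$ agrees with an affine function $\ell$ that vanishes on $\partial V\ne\varnothing$. So $V$ is open and relatively closed in the half-space $\{\ell>0\}$, and therefore equals it. Disjoint half-spaces have opposite normals, so there are at most two components. One of them has the origin on its boundary, and on it $u=p\cdot x$ with $p\ne0$.

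Suppose that $\{p\cdot x<0\}$ is also a component. Then $|B_1\cap\{u_k=0\}|\to0$. By \eqref{eq:close} and the Poincar\'e inequality, the replacements of $u_k$ in $B_1$ converge to $u$ in $L^2(B_1)$. Their Harnack inequality passes to the limit and gives $\sup_{B_{1/2}}u\le C\inf_{B_{1/2}}u=0$, which is false. Hence $u=(p\cdot x)_+$ in some ball $B_{2\rho}$.

\emph{Step 4: Conclusion.} By Step 1, we have $\na u_k\to p\,\chi_{\{p\cdot x>0\}}$ and $\chi_{\{u_k>0\}}\to\chi_{\{p\cdot x>0\}}$ boundedly almost everywhere in $B_{2\rho}$. Pass to the limit in \eqref{eq:stationary}, with $e=p/|p|$ and $\varphi\in C^\infty_c(B_{2\rho})$. The divergence theorem gives
\[
0=\int_{\{p\cdot x>0\}}\big((\Phi(p)+1)e-|p|\,D\Phi(p)\big)\cdot\na\varphi=(\cG(p)-1)\int_{\{p\cdot x=0\}}\varphi\,d\Hm^{n-1}.
\]
Thus $\cG(p)=1$. Since $D\cG(p)\cdot p>0$, there are $p_k\to p$ with $\cG_k(p_k)=1$.

For large $k$, \eqref{eq:vanish} gives $u_k=0$ in $B_\rho\cap\{p\cdot x\le-\bar\e\rho/2\}$. Together with the uniform convergence, this shows that $u_k$ is $\bar\e$-flat in $B_\rho$ with slope $p_k$. Theorem \ref{thm:eps} then gives $0\in\Reg(u_k)$, a contradiction.
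\end{proof}

\subsection{The covering argument}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $S=\Sing(u)$. Call a ball $B_R(z)$ \emph{admissible} if $z\in S$ and $B_{24R}(z)\subset\Omega$. Countably many admissible balls cover $S$.

\emph{Step 1: Summing over scales.} Take an admissible ball and rescale it to $B_1$. By Lemma \ref{lem:lip}, $|\na u|\le L$ in $B_4$. For $j\ge1$, let $X_j$ be a maximal subset of $S\cap B_1$ whose points are at mutual distance at least $2\delta^j$, and let $N_j\ge1$ be its cardinality. The balls $B_{2\delta^j}(x)$, $x\in X_j$, cover $S\cap B_1$. They are admissible because $\delta\le1/4$.

For $x\in X_j$, Lemma \ref{lem:ball} provides a ball $B^{j,x}$ of radius at least $\delta^{j+1}$ with
\[
3B^{j,x}\subset B_{\delta^j}(x)\cap\{u>0\}\subset B_2,\qquad\omega(u,B^{j,x})\ge\delta .
\]
The doubles $2B^{j,x}$ are pairwise disjoint. For a fixed $j$, this holds because the balls $B_{\delta^j}(x)$ are disjoint. For different values of $j$, it holds because
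\[
\delta^{j+1}<\dist(\,\cdot\,,\{u=0\})<\delta^j\qquad\text{in }2B^{j,x}.
\]
Apply Theorem \ref{thm:packing}, rescaled to $B_4$, to finite subfamilies of these balls, and average over $e$. The result is $\sum_jN_j\,\delta^{(j+1)(n-2)}\,\delta\le CL^2$. Hence there is a universal integer $M\ge1$ such that
\begin{equation}\label{eq:sum}
\sum_{j=1}^\infty N_j\,(2\delta^j)^{n-2}\le M .
\end{equation}
For $n=2$ this is impossible, since $N_j\ge1$ for every $j$. In that case there is no admissible ball, and $S=\varnothing$.

\emph{Step 2: Iteration.} Let $n\ge3$. Define $\eta\in(0,1)$ by $\delta^{-4M\eta}=2$, and put $d=n-2-\eta$. By \eqref{eq:sum}, some $j\le4M$ satisfies $N_j(2\delta^j)^{n-2}\le1/4$, and for this $j$ we have $N_j(2\delta^j)^d\le1/2$.

Scaling back, we have shown the following. If $B$ is an admissible ball of radius $R$, then $S\cap B$ is covered by finitely many admissible balls whose radii satisfy
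\[
R_i\le\frac R2,\qquad\sum_iR_i^d\le\frac{R^d}2 .
\]
After $m$ iterations, $S\cap B$ is covered by balls with radii $R_i\le2^{-m}R$ and $\sum_iR_i^d\le2^{-m}R^d$. Letting $m\to\infty$ gives $\Hm^d(S\cap B)=0$, and so $\Hm^d(S)=0$.
\end{proof}

\begin{remark}
The H\"older bound in condition (3) is used only to make the class of integrands compact in $C^2_{\rm loc}(\cA)$. It may therefore be replaced by any modulus of continuity for $D^2\Phi$ in $\cA$, and Theorem \ref{thm:main} still holds, with $\eta>0$ depending on that modulus. For integrands that are merely $C^2$ on an annulus, \cite[Remark 6.3]{DNY} gives the estimate with $\eta=0$.
\end{remark}

\appendix

\section{Proof of the $\e$-regularity theorem}\label{app}

We follow De Silva's scheme of improving flatness by linearization \cite{D}, but we do not need her partial Harnack inequality at the free boundary. Interior compactness identifies the limit, and comparison with harmonic barriers upgrades the convergence. Using comparison in place of equicontinuity is in the spirit of Barles and Perthame \cite{BP}.

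\begin{lemma}\label{lem:iof}
There are universal constants $\theta\in(0,1)$, $\e_1>0$ and $C_1$ with the following property. Let $\Phi\in\II$, and let $u$ be a minimizer that is $\e$-flat in $B_1$ with slope $p$, where $0<\e\le\e_1$. Then $u$ is $\theta^\alpha\e$-flat in $B_\theta$ with a slope $\tilde p$ satisfying $|\tilde p-p|\le C_1\e$.
\end{lemma}

\begin{proof}
The constants $\theta$ and $C_1$ are specified in Step 3 in terms of $n,\Lambda,\alpha$. If no $\e_1$ works, there are counterexamples $\Phi_k,u_k,p_k,\e_k$ with $\e_k\to0$, $\Phi_k\to\Phi$ and $p_k\to p$. Let $A=D^2\Phi(p)$. Uniformly for $\xi$ in bounded sets,
\begin{equation}\label{eq:expand}
D^2\Phi_k(p_k+\e_k\xi)=A+o(1),\qquad\cG_k(p_k+\e_k\xi)=1+\e_k\big(Ap\cdot\xi+o(1)\big).
\end{equation}

\emph{Step 1: The limit.} Let $w_k=(u_k-p_k\cdot x)/\e_k$. On any compact subset of $B_1\cap\{p\cdot x>0\}$ and for $k$ large, flatness gives $u_k>0$ and $|w_k|\le1$. By Lemma \ref{lem:DGNM}(i), a subsequence of $w_k$ converges locally uniformly in this half-ball to a continuous function $w$ with $|w|\le1$.

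Introduce the coordinates $y=2\sqrt\Lambda\,OA^{-1/2}x$, where the rotation $O$ takes $A^{1/2}p$ to a positive multiple of $e_n$. Then $2|x|\le|y|\le2\Lambda|x|$. Moreover,
\[
p\cdot x,\quad\tr(AD_x^2),\quad Ap\cdot\na_x\qquad\text{are positive multiples of}\qquad y_n,\quad\Delta_y,\quad\partial_{y_n},
\]
respectively. From now on, ``harmonic'' refers to the variable $y$, and ``even'' to the variable $y_n$.

Let $U=\{|y|<1\}\subset B_{1/2}$. Let $g$ be the even function on $\partial U\setminus\{y_n=0\}$ that equals $w$ where $y_n>0$, and let $h$ be its Poisson integral. Then $h$ is even and harmonic in $U$, and $|h|\le1$.

\emph{Step 2: Barriers.} We claim that, for every $\sigma>0$ and all large $k$,
\begin{equation}\label{eq:trap}
\big(p_k\cdot x+\e_k(h-\sigma)\big)_+\le u_k\le\big(p_k\cdot x+\e_k(h+\sigma)\big)_+\qquad\text{in }\{|y|\le1/2\}.
\end{equation}
For $\kappa>0$, the function $g_\kappa=\max\{g,1-|y_n|/\kappa\}$ extends continuously to $\partial U$, with value $1$ on the equator $\{y_n=0\}$. By the Weierstrass theorem there is an even polynomial $P$ with $g_\kappa<P<g_\kappa+\kappa$ on $\partial U$. We may take $P$ harmonic, since every polynomial agrees on the unit sphere with a unique harmonic polynomial. As $\kappa\to0$ we have $\|P-g\|_{L^1(\partial U)}\to0$. By the Poisson formula, we can therefore fix $\kappa$ so that $P\le h+\sigma/2$ in $\{|y|\le1/2\}$. Set
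\[
\psi=P+\frac\sigma8\big(2-|y|^2-y_n\big),\qquad\phi_k=p_k\cdot x+\e_k\psi ,
\]
so that $P\le\psi\le P+\sigma/2$ in $\overline U$. We check the three hypotheses of Lemma \ref{lem:comp}(b) for large $k$.

First, choose $\tau>0$ such that $P>1$ on $\partial U\cap\{|y_n|\le\tau\}$. On this set $u_k\le(\phi_k)_+$ by flatness. On $\partial U\cap\{y_n\ge\tau\}$ the same inequality holds because $w_k\to g<P$ uniformly, and on $\partial U\cap\{y_n\le-\tau\}$ it holds because $u_k=0$.

Second, $\Delta_y\psi$ is a negative constant, so $\cL_k\phi_k<0$ in $U$ by \eqref{eq:expand}.

Third, by flatness, $U\cap\{\phi_k\le0<u_k\}$ lies in a strip $\{|p_k\cdot x|\le O(\e_k)\}$, which shrinks to $\{y_n=0\}$. On that hyperplane $\partial_{y_n}\psi=-\sigma/8$. So \eqref{eq:expand} gives $\cG_k(\na\phi_k)<1$ on $U\cap\{\phi_k\le0<u_k\}$.

Thus $u_k\le(\phi_k)_+$ in $U$, which gives the upper bound in \eqref{eq:trap}. For the lower bound, approximate $\min\{g,-1+|y_n|/\kappa\}$ from below by $P$, and take $\psi=P-\frac\sigma8(2-|y|^2-y_n)$. The same three checks, with the signs reversed, verify the hypotheses of Lemma \ref{lem:comp}(a). Here $\phi_k<0\le u_k$ on $\partial U\cap\{y_n\le-\tau\}$, and it is the set $U\cap\{u_k=0<\phi_k\}$ that lies in a shrinking strip.

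\emph{Step 3: The new slope.} Since $0\in\Gamma(u_k)$, \eqref{eq:trap} forces $|h(0)|\le\sigma$ for every $\sigma>0$. So $h(0)=0$. Let $\xi=\na_xh(0)$. As $h$ is even, $Ap\cdot\xi=0$. Interior estimates for harmonic functions give $C_0=C_0(n,\Lambda)$ such that
\[
|\xi|\le C_0,\qquad|h-\xi\cdot x|\le C_0|x|^2\quad\text{in }B_{1/(4\Lambda)}\subset\{|y|\le1/2\}.
\]
Since $Ap\cdot p>0$, \eqref{eq:expand} and the intermediate value theorem provide $s_k\to0$ such that $\tilde p_k:=p_k+\e_k(\xi+s_kp)$ satisfies $\cG_k(\tilde p_k)=1$.

Let $C_1=C_0+1$, let $\theta\le1/(4\Lambda)$ satisfy $C_0\theta^2\le\theta^{1+\alpha}/3$, and take $\sigma=\theta^{1+\alpha}/3$. For large $k$ we have $|\tilde p_k-p_k|\le C_1\e_k$ and
\[
\big|p_k\cdot x+\e_k(h\pm\sigma)-\tilde p_k\cdot x\big|\le\e_k\theta^{1+\alpha}\qquad\text{in }B_\theta .
\]
By \eqref{eq:trap}, $u_k$ is $\theta^\alpha\e_k$-flat in $B_\theta$ with slope $\tilde p_k$, a contradiction.
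\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
Rescale the ball to $B_1$, and choose coordinates $x=(x',x_n)$ in which the slope is $p=|p|e_n$. Note that \eqref{eq:flat} implies $|p\cdot(x-z)|\le\e r$ for all $x\in\Gamma(u)\cap B_r(z)$. In particular, $u$ is $4\bar\e$-flat in $B_{1/2}(z)$ with slope $p$, for every $z\in\Gamma(u)\cap B_{1/4}$.

If $4\bar\e\le\e_1$, we can iterate Lemma \ref{lem:iof} at $z$. For each $j\ge0$, the function $u$ is $4\bar\e\theta^{j\alpha}$-flat in $B_{\theta^j/2}(z)$, with a slope within $C\bar\e\theta^{j\alpha}$ of a limit $p_z$. Given $x\ne z$, choose $j$ with $\theta^{j+1}\le2|x-z|<\theta^j$. This yields
\begin{equation}\label{eq:graph}
|p_z-p|\le C\bar\e,\qquad|p_z\cdot(x-z)|\le C\bar\e\,|x-z|^{1+\alpha}\qquad\text{for }x,z\in\Gamma(u)\cap B_{1/4}.
\end{equation}
For $\bar\e$ small, it follows that $|x_n-z_n|\le|x'-z'|$ for all such $x,z$.

By flatness, $u>0$ near the top of the cylinder $\{|x'|<1/8,\ |x_n|<1/8\}$, and $u=0$ near its bottom. Each vertical segment of the cylinder therefore meets $\Gamma(u)$ in exactly one point $(x',f(x'))$, and in the cylinder $\{u>0\}$ is the epigraph of the $1$-Lipschitz function $f$. By \eqref{eq:graph}, $f$ is differentiable and
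\[
|f(x')-f(z')-\na f(z')\cdot(x'-z')|\le C|x'-z'|^{1+\alpha}.
\]
For $x',z'$ near the origin, compare the expansions at $x'$ and at $z'$ on the ball of radius $|x'-z'|$ about $z'$. This gives $|\na f(x')-\na f(z')|\le C|x'-z'|^\alpha$. Hence $0\in\Reg(u)$.
\end{proof}

\end{document}
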